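\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\IR{\mathbb{R}}
\def\tr{\mathop{\rm tr}}
\def\vol{{\rm vol}}

\begin{document}
\title{SPEED LIMITS FOR COSMOLOGIES FROM SUPERGRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flat universe obtained from a smooth compactification of 10- or 11-dimensional
supergravity, massive IIA included, cannot keep expanding faster than $t^{43/45}$,
whatever the warping, the fluxes and the time dependence. In 11 dimensions, on any compact
space with $b_1=0$, the optimal exponent is shown to be $7/9$. If the Einstein frame condition holds
pointwise, no period of accelerated expansion lasts more than $3\sqrt7\pi/4<6.24$ e-foldings.
\end{abstract}

\section{Introduction}
This paper is about how fast a four-dimensional universe can expand when it descends from
classical supergravity in 10 or 11 dimensions. I work with the higher-dimensional
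field equations throughout, so that no truncation to a few moduli is involved.

The starting point is the situation reviewed by Sevrin.\cite{sevrin} A static compact space
allows no acceleration at all.\cite{gibbons,mn} A time-dependent one does,\cite{tw}
but in the flat models which were examined the acceleration stops long before it could serve as
inflation.\cite{townsend,wohlfarth} This leaves three questions.
\begin{enumerate}
\item {\em Can there be a future event horizon?} Townsend conjectured that there
cannot,\cite{townsend} and Teo treated a class of vacuum solutions.\cite{teo} Russo and
Townsend showed that the strong energy condition does not settle the matter.\cite{rt} Very recently,
Tonioni excluded horizons for general warped, time-dependent compactifications which obey a
strengthened energy condition.\cite{tonioni} This is the strongest general result I know of, and the
closest to the present work. His condition holds for the massless supergravities, but the Romans mass
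violates it.
\item {\em How fast can the late expansion be?} For a scale factor $a\sim t^p$, the absence of
a horizon says that $p\leq1$. Model-dependent bounds are known for four-dimensional theories
with exponential potentials.\cite{stt} A survey of IIA truncations produced
decelerating solutions with $p=3/4$, $19/25$ and $9/11$.\cite{mt}
\item {\em How long can a transient acceleration last?} Wesley bounded the number of e-foldings, under a
restriction on the evolution of the internal metric, when the ratio of pressure to energy density
lies below a threshold.\cite{wesley} For 6 or 7 curved extra dimensions the threshold is about $-0.43$,
while acceleration sets in at $-1/3$. Open universes can accelerate forever,\cite{ah,mt} so I ask
the question for flat ones.
\end{enumerate}
To state the answers, let $\eta=\int_0^t dt/a$ be the conformal time. The precise setting is
given in the next section.
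\begin{itemize}
\item In 11-dimensional, IIA, massive IIA, IIB, type I and heterotic supergravity, every flat
universe obeys
\begin{equation}
t^2\leq C\,(1+\eta)^{45},\qquad\mbox{so that}\qquad p\leq\tfrac{43}{45}. \label{A}
\end{equation}
In none of these theories is there a future horizon, whatever the spatial curvature, and a closed
universe cannot expand forever.
\item In 11 dimensions, when the first Betti number $b_1$ of the compact space vanishes, every flat
universe obeys, for each $\varepsilon>0$,
\begin{equation}
t^2\leq C_\varepsilon\,(1+\eta)^{9+\varepsilon},\qquad\mbox{so that}\qquad p\leq\tfrac79 . \label{B}
\end{equation}
More generally it suffices that a certain closed one-form contained in the flux is exact. Within this class the
value $7/9$ is attained. Outside it the bound can fail.
\item In all the theories listed, if the Einstein frame condition is imposed pointwise on the compact space, then
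any period of accelerated expansion of a flat universe produces
\begin{equation}
N\leq\frac{3\sqrt7}{4}\,\pi<6.24 \label{C}
\end{equation}
e-foldings. A weaker bound survives without the pointwise condition.
\end{itemize}
The constants $C$ and $C_\varepsilon$ depend on the solution only through its data at $t=0$. No power law is
assumed: if $t$ extends to infinity, $p$ stands for $\liminf\,(\ln a/\ln t)$. The bounds on $p$ follow
because $a\geq t^{p'}$ at late times, with $p'<1$, would give $\eta={\cal O}(t^{1-p'})$.

The method of covering space-time with the geodesics of a conformally rescaled metric, in order to bound $\int a^2d\eta$, is
Tonioni's.\cite{tonioni} It is a form of Lorentzian volume comparison.\cite{tg} His conformal factor is a power of the
warp factor. Here it will also depend on the dilaton or on the three-form potential. This choice, and
the estimates along the geodesics, are what produce the exponents above.

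\section{Focusing in supergravity}
\subsection{The setting}
Let $Y$ be a compact connected manifold without boundary, of dimension $n=6$ or $7$. Take the
$(4+n)$-dimensional Einstein frame metric to be
\begin{equation}
ds^2=e^{2A(\eta,y)}\left(-d\eta^2+d\Sigma^2\right)+h_{mn}(\eta,y)\,dy^mdy^n, \label{metric}
\end{equation}
where $\Sigma$ is a maximally symmetric 3-space of curvature $\kappa=0,\pm1$. The four-dimensional
Einstein frame scale factor and cosmic time are given by
\begin{equation}
a^2(\eta)=\int_Y\mu\,d^ny,\qquad \mu\equiv e^{2A}\sqrt{\det h},\qquad dt=a\,d\eta . \label{scale}
\end{equation}
This is the general ansatz of Russo and Townsend,\cite{rt} with warp factor $e^A/a$. Newton's
constant is kept fixed only after integration over $Y$. The {\em pointwise} condition, that
$\mu/a^2$ be independent of time, is used only for eq.~(\ref{C}).

All fields are smooth and solve the two-derivative bosonic field equations without localized sources. The
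dilaton and the field strengths are invariant under the continuous isometries of $\Sigma$.
I write $X$ for the $(1+n)$-dimensional space-time with coordinates $(\eta,y)$, and consider the future of
a regular slice $\eta=t=0$. Completeness is not assumed. The Ricci tensor $R$, the divergence and
$\Box$ always refer to the full metric (\ref{metric}). For a unit vector $v$ tangent to $\Sigma$, the
warped product formula gives
\begin{equation}
R(v,v)=-\Box A+2\kappa\,e^{-2A}. \label{Rvv}
\end{equation}

\subsection{An identity}
Consider {\em any} local foliation of $X$ by space-like slices. Call its lapse ${\cal N}$, its future unit
normal $u$, its induced metric $h$ and the gradient along its slices $D$. The coordinates $y$ are
dragged along $u$, and $\mu$ is defined as in eq.~(\ref{scale}). A prime denotes $e^Au=d/d\ell$, so that
$\ell$ is the conformal time along the normal curves. Pick a function $\psi$ on $X$ and put
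\begin{equation}
{\sf k}=\tfrac12h^{-1}h',\quad k=\tr{\sf k},\quad \theta=\frac{\mu'}{\mu}=2A'+k,\quad
w=(A+\psi)',\quad P=\theta+w .
\end{equation}
With $\Theta=\nabla\cdot u=e^{-A}(\theta+A')$, the Raychaudhuri equation and the splitting
$\nabla\psi=D\psi-(u\psi)u$ read
\begin{align*}
R(u,u)&=-u\Theta-e^{-2A}\left(3A'^2+\tr{\sf k}^2\right)+\nabla\cdot D\ln{\cal N},\\
\Box\psi&=-u(u\psi)-\Theta\,u\psi+\nabla\cdot D\psi .
\end{align*}
Add these, and use $\Theta+u\psi=e^{-A}P$ and $2A'\theta-2A'^2=\frac12(\theta^2-k^2)$. The result is
\begin{equation}
P'=\tfrac12\theta^2-\theta w-\tfrac12k^2-\tr{\sf k}^2-e^{2A}\big(R(u,u)+\Box\psi\big)+Z,
\qquad Z\equiv e^{2A}\,\nabla\cdot D(\ln{\cal N}+\psi). \label{id}
\end{equation}
The curvature of the slices does not appear. The term $Z$ will either vanish or average to zero.

\subsection{The field equations}
In each of the theories, the Einstein and dilaton equations are sums over the $q$-form field
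strengths,\cite{books}
\begin{align}
R_{MN}&=\tfrac12\partial_M\phi\,\partial_N\phi+\sum_F\tfrac12e^{\alpha\phi}
\Big(\langle i_MF,i_NF\rangle-\frac{q-1}{n+2}\,|F|^2g_{MN}\Big),\nonumber\\
\Box\phi&=\sum_F\tfrac12\alpha\,e^{\alpha\phi}|F|^2 . \label{eom}
\end{align}
Here $\alpha=-1$ for $H_3$, $\alpha=(5-q)/2$ for the Ramond-Ramond fields and $\alpha=-1/2$ for the
heterotic gauge fields. The self-dual five-form enters with half weight. Type I is the heterotic theory with
$\phi\to-\phi$, and in 11 dimensions one sets $\phi=0$.

Isotropy requires $F=G+\omega\wedge e^{3A}\vol_\Sigma$, with $G$ and $\omega$ forms on $X$. Split
each of them into an electric part $E$ and a magnetic part $B$ with respect to $u$, so that
$|G|^2=B_G^2-E_G^2$ and $|\omega|^2=B_\omega^2-E_\omega^2$. Then $|i_uF|^2=E_G^2+E_\omega^2$ and
$|i_vF|^2=|\omega|^2$. For any constant $\beta$ one obtains
\begin{align}
&R(u,u)-\tfrac12R(v,v)+\beta\,\Box\phi-\tfrac12(u\phi)^2\nonumber\\
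&\qquad=\sum_F\tfrac12e^{\alpha\phi}\Big[(1-c)E_G^2+c\,B_G^2+(\tfrac32-c)E_\omega^2+(c-\tfrac12)B_\omega^2\Big],
\qquad c\equiv\frac{3(q-1)}{2(n+2)}+\alpha\beta . \label{energy}
\end{align}
This is non-negative if every field has $0\leq c\leq1$, with $c\geq1/2$ whenever $\omega\neq0$.
Choose $\beta$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l}
theory & $\beta$ & values of $c$\\ \hline
11 dimensions & $0$ & $F_4:\frac12$\\
massless IIA & $-\frac18$ & $H_3:\frac12,\quad F_2:0,\quad F_4:\frac12$\\
heterotic & $-\frac18$ & $H_3:\frac12,\quad F_2:\frac14$\\
massive IIA and IIB & $+\frac18$ & $H_3:\frac14,\quad F_q:\frac{q+1}8\quad(0\leq q\leq5)$
\end{tabular}
\end{center}
As $\omega=0$ for $q\leq2$, the only dangerous entry is $H_3$ in the last line. In massive IIA, the
Bianchi identity $dF_2=F_0H_3$ with $F_0\neq0$ shows that $H_3$ has no legs along $\Sigma$. In IIB, the
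coefficient of $\vol_\Sigma$ in the closed form $H_3$ is a constant. If it is not zero, the identity
$dF_3=H_3\wedge F_1$ makes $F_1$ exact. The closed three-forms then make up a globally defined $SL(2,\IR)$ doublet, and both
have a constant coefficient of $\vol_\Sigma$. A duality rotation, which leaves the metric unchanged, sets the
coefficient in $H_3$ to zero, and I work in that duality frame. So eq.~(\ref{energy}) is non-negative in all cases.\footnote{For static compactifications,
Maldacena and Nu\~nez already used the dilaton equation to deal with the Romans mass.\cite{mn}
Here it is needed in the massless theories too. A three-form flux along $\Sigma$ saturates
$R(u,u)\geq\frac13R(v,v)$, which is the condition available without the dilaton in 10
dimensions.\cite{tonioni} The metric $-dT^2+T^2d\vec x^{\,2}+T^{2/3}d\vec y^{\,2}$ on a 6-torus obeys
this condition and has $a\propto t$.}

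Now take $\psi=A/2+\beta\phi$. Eqs.~(\ref{Rvv}) and (\ref{energy}) give
$e^{2A}(R(u,u)+\Box\psi)\geq\kappa+\frac12\phi'^2$. Furthermore $w-\frac34\theta=-\frac34k+\beta\phi'$, and
$\frac{9}{16}\frac{2n}{n+2}+2\beta^2=\frac78$ in both 10 and 11 dimensions. With $\tr{\sf k}^2\geq k^2/n$, the
Cauchy-Schwarz inequality therefore yields
\begin{equation}
S\equiv\tfrac12k^2+\tr{\sf k}^2+\tfrac12\phi'^2\ \geq\ \tfrac87\left(w-\tfrac34\theta\right)^2 . \label{S}
\end{equation}
Inserting this in eq.~(\ref{id}), one arrives at a single inequality for all the theories,
\begin{equation}
P'+\kappa-Z\ \leq\ -\tfrac17\left(\theta^2-5\theta w+8w^2\right)
\ =\ -\tfrac1{56}P^2-2\left(\theta-\tfrac34P\right)^2 . \label{master}
\end{equation}

\subsection{From geodesics to the scale factor}
The next step follows Tonioni,\cite{tonioni} and works for any smooth $\psi$. Multiply the metric of $X$ by
$e^{2\psi}$ and shoot the geodesics of the new metric orthogonally from the slice $\eta=0$. Follow the one which
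starts at $y$, with $\ell=0$, until its first focal point or until it leaves $X$. Call this moment
$\ell_*(y)\leq\infty$. Before $\ell_*$ the geodesics define a local foliation with ${\cal N}=e^{-\psi}$, so
that $Z=0$. At $\ell=0$ the values of $\mu$ and $P$ are those of the original foliation. Along each geodesic
eq.~(\ref{metric}) gives $d\ell\leq d\eta$.

Since $Y$ is compact, the slices of constant $\eta$ are Cauchy surfaces. Every point with $\eta>0$ is thus
joined to the initial slice by a geodesic of maximal length. Such a geodesic starts orthogonally and has no focal
point before its end.\cite{wald} By Sard's theorem the focal points have measure zero. Hence our geodesics cover
almost every point at least once. The measure $e^A\,d\vol_X$ equals $\mu\,d\eta\,d^ny$ in the original
foliation and $\mu\,d\ell\,d^ny$ in the geodesic one. For any non-negative, non-increasing function $\Phi$ we
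have $\Phi(\eta)\leq\Phi(\ell)$, and it follows that
\begin{equation}
\int\Phi(\eta)\,a^2(\eta)\,d\eta\ \leq\ \int_Yd^ny\int_0^{\ell_*(y)}\Phi(\ell)\,\mu(\ell,y)\,d\ell . \label{cover}
\end{equation}
The integral on the left runs over the whole future. Cosmic time enters through the Cauchy-Schwarz inequality,
\begin{equation}
t^2=\Big(\int_0^\eta a\,d\eta\Big)^2\leq\eta\int_0^\eta a^2\,d\eta . \label{CS}
\end{equation}

\section{Applications}
\subsection{A power law in every supergravity}
Take $\psi=A/2+\beta\phi$ and let $P_*$ be the maximum of $P$ on the initial slice, or zero if that maximum is negative. Choose a positive
function $M(\ell)$ with
\begin{equation}
M_0\equiv M(0)>P_*,\qquad M'\geq-\tfrac1{56}M^2-\kappa .
\end{equation}
Along a geodesic put $W=M-P$ and $\Delta=\theta-\frac34P$. Eq.~(\ref{master}) with $Z=0$ gives
\begin{equation}
W'\geq-\tfrac1{56}W(2M-W)+2\Delta^2,
\end{equation}
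so $W$ stays positive. Using $\theta=\frac34(M-W)+\Delta$ and $\Delta W-2\Delta^2\leq W^2/8$, one finds
$\theta W-W'\leq\frac{11}{14}MW-\frac9{14}W^2$. Put differently,
\begin{equation}
\Big(\frac{\Phi\mu}{W}\Big)'\leq-\frac9{14}\,\Phi\mu,\qquad
\Phi(\ell)\equiv\exp\Big(-\frac{11}{14}\int_0^\ell M\,d\ell\Big).
\end{equation}
Integrate this, drop the positive term at the upper end, and apply eq.~(\ref{cover}):
\begin{equation}
\int\Phi(\eta)\,a^2(\eta)\,d\eta\ \leq\ \frac{14}{9}\,\frac{a_0^2}{M_0-P_*},\qquad a_0\equiv a(0). \label{vol}
\end{equation}
The three signs of the curvature call for different choices of $M$.
\begin{itemize}
\item For $\kappa=0$ take $M=M_0/(1+M_0\ell/56)$. Then $\Phi=(1+M_0\ell/56)^{-44}$, so that
$\int_0^\eta a^2d\eta\leq C(1+\eta)^{44}$. With eq.~(\ref{CS}) this proves eq.~(\ref{A}).
\item For $\kappa=-1$ take $M$ constant and at least $\sqrt{56}$. Then $t^2\leq C\eta\,e^{11M\eta/14}$. The
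conformal time grows at least like $\ln t$, which is its behavior in the Milne universe.
\item For $\kappa=+1$, eq.~(\ref{master}) gives $P'\leq-1-P^2/56$, which forces $\ell_*\leq\pi\sqrt{56}$. With
$M$ constant, $\Phi$ is bounded below on all the geodesics, so $\int\mu\,d\ell$ is uniformly bounded.
Eq.~(\ref{cover}) with weight $1$ then gives $\int a\,dt=\int a^2d\eta<\infty$. Either the solution ends at a
finite cosmic time or $a$ comes arbitrarily close to zero.
\end{itemize}
In each case $t\to\infty$ implies $\eta\to\infty$. This extends the absence of future horizons to massive IIA.

\subsection{The optimal exponent in eleven dimensions}
Let now $n=7$ and $\kappa=0$. Because $F_4$ is closed, so is the one-form $e^{3A}\omega$. The hypothesis of
eq.~(\ref{B}) is that {\em this one-form is exact}, which is automatic if $b_1(Y)=0$. We can then write
\begin{equation}
F_4=G+d\chi\wedge\vol_\Sigma,\qquad \rho\equiv e^{3A},\qquad \omega=d\chi/\rho .
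\end{equation}
The field $\tau=\chi+i\rho$ maps $X$ to the hyperbolic plane with metric $(d\chi^2+d\rho^2)/\rho^2$. It is the
$SL(2,\IR)$ modulus familiar from supergravity in 8 dimensions.\cite{ss} The idea is to build the
conformal factor from the dual modulus $-1/\tau$. Define
\begin{equation}
r=\frac\chi\rho,\qquad b=-\ln{\rm Im}\Big(-\frac1\tau\Big)=\ln\rho+\ln(1+r^2),\qquad \nu=dr-r\,db .
\end{equation}
Note that $\rho\leq e^b$. In the hyperbolic metric $|db|=1$, $\langle dr,db\rangle=r$ and $|dr|^2=1+r^2$, so
$db$ and $\nu$ are orthonormal. The function $b$ is the image under an isometry of $-\ln\rho$, whose Hessian is
$d\chi^2/\rho^2$. The Hessian of $b$ is therefore $\nu\otimes\nu$, and the chain rule gives
\begin{equation}
\Box b=db({\cal T})+g^{MN}\nu_M\nu_N\ \geq\ -|{\cal T}|-\nu(u)^2 . \label{boxb}
\end{equation}
Here ${\cal T}$ is the tension field of the map $\tau$. Its orthonormal components are
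\begin{equation}
{\cal T}^1=\rho\,\nabla\cdot(\rho^{-2}\nabla\chi),\qquad {\cal T}^2=\Box\ln\rho+|\omega|^2 .
\end{equation}
The part of $d*F_4=-\frac12F_4\wedge F_4$ along $X$ is $d(\rho^{-1}*_Xd\chi)=\pm\frac12G\wedge G$, whence
$|{\cal T}^1|=|E_G\wedge B_G|\leq|E_G||B_G|$. Eqs.~(\ref{Rvv}) and (\ref{eom}) give
${\cal T}^2=\frac12(B_G^2-E_G^2)$. Together,
\begin{equation}
|{\cal T}|\leq\tfrac12\left(E_G^2+B_G^2\right).
\end{equation}
This step uses the value of the Chern-Simons coupling. On the other hand, eq.~(\ref{energy}) says that
$R(u,u)+\frac12\Box A=\frac14(E_G^2+B_G^2)+\frac12\omega(u)^2$. So if we choose
\begin{equation}
\psi=\tfrac12A+\tfrac12\lambda\,b,\qquad \tfrac78\leq\lambda<1,
\end{equation}
the flux $G$ contributes with the right sign, and we are left with
\begin{equation}
R(u,u)+\Box\psi\ \geq\ \tfrac12\omega(u)^2-\tfrac12\lambda\,\nu(u)^2 . \label{dual}
\end{equation}

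Along a geodesic belonging to this $\psi$, introduce the time $d\sigma=\rho^{1/2}d\ell$ and denote
$d/d\sigma$ by a dot. Put
\begin{equation}
J=\rho^{1/2}\mu,\quad K=\frac{\dot J}{J},\quad \xi=\frac{\dot b}2,\quad \xi_\perp=\frac{\nu(\dot\tau)}2,\quad
\zeta=\frac{\dot\rho}{2\rho},\quad \Pi=K+\lambda\xi .
\end{equation}
Then $(\theta,w,k,P)=\rho^{1/2}\,(K-\zeta,\ \zeta+\lambda\xi,\ K-\frac73\zeta,\ \Pi)$. Comparing the two
orthonormal frames shows that $\omega(\dot\tau)^2=4(\xi^2+\xi_\perp^2-\zeta^2)$. Eqs.~(\ref{id}) and (\ref{dual}),
with $Z=0$ and $\tr{\sf k}^2\geq k^2/7$, become
\[
\dot\Pi+\zeta\Pi\leq\tfrac12(K-\zeta)^2-(K-\zeta)(\zeta+\lambda\xi)-\tfrac9{14}\left(K-\tfrac73\zeta\right)^2
-2(\xi^2+\xi_\perp^2-\zeta^2)+2\lambda\xi_\perp^2 .
\]
All the terms containing $\zeta$ cancel:
\begin{equation}
\dot\Pi\leq-Q(K,\xi,\xi_\perp),\qquad Q\equiv\tfrac17K^2+\lambda K\xi+2\xi^2+2(1-\lambda)\xi_\perp^2 . \label{Q}
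\end{equation}
The form $Q$ is positive definite since $\lambda<1$.

It remains to estimate $\int\mu\,d\ell$. Below, $C$, $c_1$ and $c_2$ are positive constants which may depend on
$\lambda$ and on the initial slice, but not on the geodesic. Densities are measured against the initial volume element of
$Y$. Start $\sigma$ at a value $\sigma_0>0$ so small that $z\equiv\sigma\Pi$ obeys $|z|<1$ on the initial slice. Let a
hat denote multiplication by $\sigma$, and put $\hat Q=Q(\hat K,\hat\xi,\hat\xi_\perp)$. Then
\begin{equation}
\sigma\dot z\ \leq\ z-\hat Q\ \leq\ z-c_1z^2 . \label{z}
\end{equation}
Thus $z\leq C$, and if $z$ ever reaches $-1$ it stays below that value afterwards. This splits the geodesic into at most two
stages.

\medskip\noindent
{\em The first stage, $-1\leq z\leq C$.} Completing squares in eq.~(\ref{z}) gives two inequalities,
\begin{align}
\sigma\frac{d}{d\sigma}\left(z+\ln J+3\lambda b\right)&\leq2\hat K+7\lambda\hat\xi-\hat Q
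=7-Q(\hat K-7,\hat\xi,\hat\xi_\perp)\leq7,\\
\sigma\frac{d}{d\sigma}\left(z+\tfrac54\lambda b\right)&\leq\hat K+\tfrac72\lambda\hat\xi-\hat Q
\leq\tfrac74-\left(2-\tfrac74\lambda^2\right)\hat\xi^2\leq\tfrac74 .
\end{align}
Integrating them, with $z$ bounded, $\rho\leq e^b$ and $\lambda\geq7/8$, we get
\begin{equation}
J\leq C\sigma^7\rho^{-3\lambda},\qquad \rho\leq C\sigma^{8/5}. \label{J}
\end{equation}
Next we trade $\sigma$ for $\ell$. By eq.~(\ref{z}), $\int\hat Q\,d\ln\sigma\leq C$ over any interval in this stage on which
$\sigma$ at most doubles. Since $\hat\zeta^2\leq\hat\xi^2+\hat\xi_\perp^2\leq C\hat Q$, the function $\rho$
changes by a bounded factor on such an interval. For $\sigma\geq2\sigma_0$, apply this to the contribution of
$[\sigma/2,\sigma]$ to $\ell=\int\rho^{-1/2}d\sigma$. For $\sigma<2\sigma_0$, apply it to $[\sigma_0,\sigma]$. In both cases
\begin{equation}
\sigma\rho^{-1/2}\leq C(1+\ell). \label{ell}
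\end{equation}
The second half of eq.~(\ref{J}) now gives $\rho\leq C(1+\ell)^8$, and the first half gives
\begin{equation}
\mu=J\rho^{-1/2}\leq C\big(\sigma\rho^{-1/2}\big)^7\rho^{3(1-\lambda)}\leq C(1+\ell)^{7+\varepsilon},
\qquad\varepsilon\equiv24(1-\lambda). \label{mu}
\end{equation}

\medskip\noindent
{\em The second stage, $z<-1$.} Here we bound the integral of $\mu\,d\ell=J\rho^{-1}d\sigma$ directly. As $Q$ has
only a weak hold on $\xi_\perp$, we replace $-\ln\rho$ by a function whose gradient is almost parallel to $db$.
For $0<\delta<1$ let
\begin{equation}
f=-b+\ln(1+\delta^2r^2),\qquad\mbox{so that}\qquad\delta^2\leq\rho\,e^f\leq1 . \label{f}
\end{equation}
From $dr=r\,db+\nu$ one finds $|\dot f-2\gamma\xi|\leq2\delta|\xi_\perp|$, where
$\gamma=(\delta^2r^2-1)/(\delta^2r^2+1)$ lies in $[-1,1]$. Consider the quadratic form
\begin{equation}
(K+2\gamma\xi)\Pi+Q=\tfrac87K^2+2(\gamma+\lambda)K\xi+2(1+\gamma\lambda)\xi^2+2(1-\lambda)\xi_\perp^2 .
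\end{equation}
It is positive definite when $(\gamma+\lambda)^2<\frac{16}7(1+\gamma\lambda)$. At $\gamma=\pm1$ this reads
$1\pm\lambda<16/7$, which is true, and by convexity it holds on all of $[-1,1]$. As this interval is compact, we can
fix $\delta$, depending only on $\lambda$, such that $(K+\dot f)\Pi+Q\geq c_2\Pi^2$. Since $\Pi<0$,
eq.~(\ref{Q}) implies
\begin{equation}
\frac{d}{d\sigma}\Big(\frac{Je^f}{|\Pi|}\Big)\leq-\frac{Je^f}{\Pi^2}\Big((K+\dot f)\Pi+Q\Big)\leq-c_2\,Je^f .
\end{equation}
Label the start of the second stage by an index $1$, so that $|\Pi_1|=1/\sigma_1$. Integrating, and using
eqs.~(\ref{ell}), (\ref{mu}) and (\ref{f}), we find
\begin{equation}
\int_{\ell_1}^{\ell_*}\mu\,d\ell\ \leq\ \frac{\mu_1\,\sigma_1\rho_1^{-1/2}}{c_2\,\delta^2}
\ \leq\ C(1+\ell_1)^{8+\varepsilon}.
\end{equation}

\medskip
The two stages together show that the integral of $\mu$ over the part $\ell\leq\eta$ of any geodesic is at most
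$C(1+\eta)^{8+\varepsilon}$. Taking for $\Phi$ in eq.~(\ref{cover}) the characteristic function of $[0,\eta]$, we conclude that
\begin{equation}
\int_0^\eta a^2\,d\eta\leq C_\varepsilon(1+\eta)^{8+\varepsilon}.
\end{equation}
As $\lambda$ can be taken arbitrarily close to $1$, this and eq.~(\ref{CS}) prove eq.~(\ref{B}).

\subsection{Two exact solutions}
Let $ds_m^2$ be the metric of a compact hyperbolic $m$-manifold with curvature $-1$. The flat metric
\begin{equation}
ds^2=-dT^2+d\vec x^{\,2}+T^2ds_7^2,\qquad F_4=0,
\end{equation}
is the late-time limit of the Townsend-Wohlfarth solution.\cite{tw} It has $\omega=0$, so it falls under
eq.~(\ref{B}). Since $a^2\propto T^7$ and $d\eta=dT$, we have $t^2\sim\eta^9$ and $a\sim t^{7/9}$. For an exact one-form the
exponent can therefore not be lowered.

To see that exactness matters, take $Y$ to be the product of a circle, with coordinate $y$, and a hyperbolic 6-manifold:
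\begin{equation}
ds^2=-dT^2+T^{1/2}\left(d\vec x^{\,2}+dy^2\right)+\tfrac{20}{27}\,T^2ds_6^2,\qquad
F_4=\tfrac3{\sqrt2}\,dy\wedge\vol_\Sigma .
\end{equation}
The orthonormal components of $T^2R_{MN}$ are $3/4$ along $T$, $3/2$ along $\vec x$ and $y$, and
$6-27/4=-3/4$ along the hyperbolic space. These agree with eq.~(\ref{eom}), as $|F_4|^2=9/(2T^2)$. Moreover
$d*F_4=0=F_4\wedge F_4$. Now $a^2\propto T^{27/4}$ and $\eta\sim T^{3/4}$, so that $a\sim t^{9/11}$. This is
the exponent found in IIA by Marconnet and Tsimpis,\cite{mt} and I claim no novelty for the solution. It violates
eq.~(\ref{B}), and indeed $dy$ is closed but not exact.

\subsection{The number of e-foldings}
Return to any of the theories, with $\kappa=0$, and use the original foliation, for which ${\cal N}=e^A$ and
$\ell=\eta$. Impose the pointwise Einstein frame condition. It holds in particular for the homogeneous flux and hyperbolic
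compactifications, with any number of moduli and axions. Then $\theta=2\,da/dt$ is constant on $Y$, and the average
$\langle\cdot\rangle$ with weight $\mu/a^2$ commutes with $d/d\eta$. Also $\langle Z\rangle=0$, because the volume element of
eq.~(\ref{metric}) is $e^{2A}\mu$, which makes $\mu Z$ a total derivative on $Y$.

Consider a period of accelerated expansion, so that $\theta>0$ and $\theta'\geq0$. Apply eq.~(\ref{id}) first with
$\psi=-A$, for which $P=\theta$ and $w=Z=0$. By eqs.~(\ref{Rvv}) and (\ref{eom}),
$R(u,u)-\Box A=R(u+v,u+v)\geq\frac12(u\phi)^2$, since $u+v$ is null. Hence
\begin{equation}
0\leq\theta'\leq\tfrac12\theta^2-S .
\end{equation}
Now go back to $\psi=A/2+\beta\phi$ and put $x=\langle w\rangle/\theta$. Averaging eq.~(\ref{S}) gives
$\frac87(x-\frac34)^2\leq\frac12$. So, as long as the acceleration lasts, $x$ stays between
\begin{equation}
x_\pm=\tfrac14\big(3\pm\sqrt7\big).
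\end{equation}
The average of eq.~(\ref{master}), with $\langle w^2\rangle\geq\langle w\rangle^2$, is
\begin{equation}
(1+x)\,\theta'+\theta\,x'\leq-\tfrac17\theta^2\left(8x^2-5x+1\right).
\end{equation}
The first term is non-negative, and the polynomial is strictly positive. Thus $x$ is driven downwards through the allowed interval.
Since $dN=d\ln a=\frac12\theta\,d\eta$, we obtain
\begin{equation}
N\leq\frac72\int_{x_-}^{x_+}\frac{dx}{8x^2-5x+1}
=\sqrt7\left[\arctan\big(4+\sqrt7\big)+\arctan\big(4-\sqrt7\big)\right]=\frac{3\sqrt7}4\,\pi,
\end{equation}
because the two angles add up to one whose tangent is $8/(1-9)=-1$. This is eq.~(\ref{C}).

Without the pointwise condition, eq.~(\ref{vol}) still limits inflation. Suppose that the Hubble rate $H$ is positive and obeys
$0\leq-H^{-2}\,dH/dt\leq1/2$ during $N$ e-foldings starting at $t=0$, and put $s=P_*/(a_0H_0)$. Then
$(1/aH)'\leq-1/2$, so $\eta\leq2/(a_0H_0)$ throughout. Also $a^2d\eta=da/H\geq da/H_0$. Insert this in
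eq.~(\ref{vol}), with the constant $M=(s+\frac7{11})a_0H_0$. One finds
\begin{equation}
e^N\leq1+\tfrac{22}9\,e^{1+11s/7},\qquad\mbox{and hence}\qquad N<2.1+\tfrac{11}7\,s . \label{onset}
\end{equation}
If the internal metric, the warp factor $e^A/a$ and the dilaton start from rest, then $s=7/2$ and $N<7.6$, however they
evolve afterwards. Sixty e-foldings would need $s>36$.

\section{Conclusions}
The flat universes of classical supergravity fall short of having a horizon by a definite power of $t$, and the Romans
mass offers no way around this. In 11 dimensions, no amount of flux or warping improves on the late-time exponent of the empty hyperbolic
compactification, unless the flux along the large dimensions threads a one-cycle of the compact space. The small number of
e-foldings found in explicit flat models reflects a bound which holds for every compact space.

Two gaps remain. The exponent $43/45$ is not claimed to be optimal: the argument shows only that the best value valid for all
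the theories and all topologies lies between $9/11$ and $43/45$. And I do not know whether the dependence on the initial slice in
eq.~(\ref{onset}) can be removed when the Einstein frame condition holds only on average.

Finally, orientifold planes, higher-derivative terms and quantum effects lie outside the setting of this paper. A model which uses them
to beat eqs.~(\ref{A}) or (\ref{C}), while keeping a smooth metric of the form (\ref{metric}), has to make the left hand side of
eq.~(\ref{energy}) negative somewhere or violate the null inequality of the previous subsection. Both can be checked source by source.

\end{document}
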